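\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\RR}{{\mathbb R}}
\renewcommand{\SS}{{\mathbb S}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\begin{document}
\title{Global well-posedness and anomalous flocking for the kinetic model of topological nearest-neighbor interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the kinetic equation proposed by Blanchet and Degond for agents that copy the velocity of a nearest neighbor. It combines free transport, a spatial diffusion of the distribution function and an anti-diffusion of the density. Its well-posedness and large-time behavior were left open. We show that in every dimension $d$ the equation has an H-theorem: the $L^{2+2/d}$ norm decreases at each velocity. On the line, we prove existence and uniqueness of a global smooth solution for smooth data of arbitrary size with bounded velocities and exponential spatial tails. We then prove that positive, sufficiently dilute data flock, and we find the exact asymptotics. The density becomes uniform on an interval whose length grows like $t^{2/7}$, and the velocity distribution becomes a Gaussian whose variance decays like $t^{-3/7}$. The proofs rest on cancellations in the mass coordinate and on a reduction to a selection equation in velocity.
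\end{abstract}

\section{Introduction}

Field observations of starlings indicate that a bird reacts to a fixed number of neighbors, however far away they are \cite{Bal}. The main argument for this ``topological'' rule is that it should keep a group together at low density. In metric models such as that of Cucker and Smale \cite{CS}, the interaction fades as the group spreads, and a short-range interaction may fail to align a dilute group. It is therefore natural to ask whether a topological rule produces flocking at the macroscopic level, and what the resulting flock looks like.

Blanchet and Degond introduced two kinetic models for agents that adopt, at random times, the velocity of a neighbor chosen according to its rank. When the choice depends smoothly on the normalized rank, the model is an integral equation \cite{BD16}. When only the nearest neighbors are eligible, or when the kernel of the first model concentrates, they formally obtained in \cite{BD17} the local equation
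\begin{equation}\label{eq:BD}
\partial_tf+v\cdot\nabla_xf=Q[f]:=\frac1{\rho^{2/d}}\Big[\Delta_xf-\frac f\rho\,\Delta_x\rho\Big],\qquad \rho=\int f\dd v .
\end{equation}
The anti-diffusion is of the same order as the diffusion, the diffusivity is singular at vacuum, and neither momentum nor energy is conserved. Blanchet and Degond conjectured that \eqref{eq:BD} is well-posed, and listed existence, uniqueness, equilibria and large-time behavior as open problems.

Later rigorous work has concerned nonlocal models. The smooth rank-based equation was derived from particles in \cite{DP,DPR}, and mean-field limits for topological Cucker--Smale systems were proved in \cite{BCR,BPR}. For pressureless Euler alignment systems with topological kernels, regularity and alignment were studied in \cite{ST,LRS}. Recently, Leslie and Peszek \cite{LP} used the mass coordinate to analyze purely topological kernels on the line. In these Euler systems the interaction is symmetric and dissipates the kinetic energy, which is not the case for \eqref{eq:BD}. We know of no earlier result on global solutions of \eqref{eq:BD} with large data, or on their large-time behavior.

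In this paper we find a Lyapunov functional for \eqref{eq:BD} in all dimensions. In dimension one we prove the well-posedness conjecture globally in time, for smooth data with exponential tails and with no restriction on their size. We also answer the flocking question for dilute groups on the line. Every positive datum of this class flocks once it is spread out enough in space. The flock approaches a universal profile with sharp edges, and both exponents are non-diffusive.

Several tools come from elsewhere. Our formula for the density is modeled on that of Kazhikhov and Shelukhin \cite{KS} for viscous gases. Combining the density gradient with the velocity is the idea behind the Bresch--Desjardins entropy \cite{BrD}; see \cite{Has} for its use on the line. The gradient bound uses Kruzhkov's doubling of variables \cite{Kr,AC}. We also use the familiar device of reading a degenerate operator as a radial Laplacian in higher dimension.

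Section \ref{sec:main} states and discusses the results. Section \ref{sec:H} proves the H-theorem, Section \ref{sec:global} global well-posedness, and Section \ref{sec:long} the large-time asymptotics. Section \ref{sec:concl} concludes.

\section{Model and main results}\label{sec:main}

\subsection{General framework}

We consider solutions $f\ge0$ of \eqref{eq:BD} of mass one on $\RR^d\times\RR^d$, with $\rho>0$. The local velocity distribution is $g=f/\rho$. In terms of $g$,
\begin{equation}\label{eq:Qg}
Q[f]=\rho^{-1-2/d}\,\nabla_x\cdot(\rho^2\nabla_xg).
\end{equation}
We write $\sigma_x(t)$ and $\sigma_v(t)$ for the standard deviations of $x$ and $v$ under $f(t)$.

In dimension one, velocities lie in an interval $I=[-V,V]$, and $f$ is extended by zero outside $I$. This is harmless because \eqref{eq:BD} contains no derivative in $v$.

\begin{definition}[Regular functions]
A function $f\ge0$ on $[0,T]\times\RR\times I$ is \emph{regular} if it has mass one at each time and, for some $L>0$,
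\[
f(t,x,v)=\frac{F(t,\tanh(x/L),v)}{\cosh(x/L)},
\]
where $F\in C^\infty([0,T]\times[-1,1]\times I)$ and $\int_IF\dd v>0$ everywhere. Regular initial data and regular densities $\rho_0(x)$ are defined in the same way.
\end{definition}

The definition prescribes the form of the tails and puts no constraint on size. Regular data are dense in $L^1$ among probability densities on $\RR\times I$.

\subsection{H-theorem}

\begin{theorem}\label{th:H}
Let $d\ge1$ and $p=2+2/d$. A classical solution of \eqref{eq:BD} with $f\ge0$ and $\rho>0$ satisfies
\begin{equation}\label{eq:H}
\partial_tf^p+v\cdot\nabla_xf^p=\nabla_x\cdot(\rho^2\nabla_xg^p)-p(p-1)\,\rho^2g^{p-2}|\nabla_xg|^2 .
\end{equation}
Assume that, for each $v$, the functions $f^p$ and $\rho^2\nabla_xg^p$ are integrable on $[0,T]\times\RR^d$. Then $\|f(t,\cdot,v)\|_{L^p(\RR^d)}$ is nonincreasing on $[0,T]$ for each $v$. If moreover $f$ has mass one and $M=\sup_v\|f(0,\cdot,v)\|_{L^p}<\infty$, then
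\begin{equation}\label{eq:unc}
\sigma_v(t)\,\sigma_x(t)^{\frac{d+2}{2d+2}}\ \ge\ c_d\,M^{-1/d},
\end{equation}
where $c_d>0$ depends only on $d$.
\end{theorem}

Thus, in any dimension, a group cannot align while keeping a bounded size.

\subsection{Global well-posedness}

\begin{theorem}\label{th:global}
Let $d=1$. For every $V>0$ and every regular datum $f_0$, equation \eqref{eq:BD} has a unique solution with $f(0)=f_0$ that is regular on $[0,T]$ for all $T>0$. Moreover, on $[0,T]\times\RR$,
\begin{equation}\label{eq:apriori}
\rho+\frac{|\partial_x\rho|}\rho+\frac{|\partial_x^2\rho|}\rho+\|\partial_xg\|_{L^1(I)}\le C,
\end{equation}
where $C$ depends only on $T$, $V$, $\|f_0\|_{L^4}$, $\|\rho_0''/\rho_0\|_\infty$ and $\sup_x\|\partial_xg_0\|_{L^1(I)}$.
\end{theorem}

\subsection{Large-time behavior}

\begin{theorem}\label{th:flock}
Let $d=1$, let $\rho_0$ be a regular density and let $\kappa\ge1$. There is $V_0=V_0(\rho_0,\kappa)>0$ with the following property. Let $V\le V_0$, and let $f_0=\rho_0g_0$ be a regular datum with $\kappa^{-1}\le2Vg_0\le\kappa$. Then there are $u_\infty\in(-V,V)$ and $\ell_\infty>0$ such that, with
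\[
\ell(t)=\ell_\infty\,t^{2/7},\qquad \sigma(t)=\sqrt{8/7}\;\ell_\infty\,t^{-3/14},
\]
and $\bar x(t)$ the median of $\rho(t)$, the solution satisfies
\begin{equation}\label{eq:profile}
\ell\sigma\,f(t,\bar x+\ell\xi,u_\infty+\sigma\nu)\ \longrightarrow\ {\bf 1}_{\{|\xi|<1/2\}}\,\frac{e^{-\nu^2/2}}{\sqrt{2\pi}}\qquad\text{in }L^1(\RR^2)
\end{equation}
as $t\to\infty$. Moreover $\sigma_x(t)\sim\ell(t)/\sqrt{12}$ and $\sigma_v(t)\sim\sigma(t)$.
\end{theorem}

\subsection{Discussion}

For $d=1$, if $f$ solves \eqref{eq:BD}, so does $\Lambda^2f(t,\Lambda x,\Lambda v)$. The smallness of $V$ in Theorem \ref{th:flock} is therefore a diluteness condition. Let $f_0$ be any regular datum with $F>0$, on any interval $I$. Then the conclusion of the theorem holds for the datum $\Lambda^{-1}f_0(x/\Lambda,v)$ for all large $\Lambda$. No initial alignment is required, and $g_0$ need not be close to a function of $v$ alone. In contrast with short-range metric models, lowering the density guarantees flocking.

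Some positivity assumption is necessary. If $f_0(x,v)=f_0(-x,-v)$ and $f_0$ vanishes for $|v|<V/2$, both properties persist, so $\sigma_v\ge V/2$ for all times.

Agents only copy existing velocities and never average them, so alignment has to come from selection. Velocities far from the mean are over-represented at the edges of the flock, where they have less influence. We shall show that a suitably weighted velocity distribution $G$, with mean $U$ and variance $\Theta$, obeys to leading order
\[
\partial_tG=-\frac3{16\,\ell^2}\big((v-U)^2-\Theta\big)G,\qquad (\ell^2)'=\frac\Theta2,
\]
where $\ell$ is the length of the flock. This system gives the exponents of Theorem \ref{th:flock}. They saturate \eqref{eq:unc}, since $\sigma\ell^{3/4}$ is constant.

Finally, \eqref{eq:BD} is invariant under $f\mapsto\Lambda^{d/2}f(\Lambda t,\Lambda x,v)$, which preserves the $L^2$ norm. The norm controlled by Theorem \ref{th:H} is thus subcritical in every dimension.

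\section{Proof of the H-theorem}\label{sec:H}

\begin{proof}[Proof of Theorem \ref{th:H}]
Since $p-1=1+2/d$, formula \eqref{eq:Qg} gives
\[
f^{p-1}Q[f]=g^{p-1}\,\nabla_x\cdot(\rho^2\nabla_xg),
\]
and \eqref{eq:H} follows. To obtain the monotonicity, integrate \eqref{eq:H} against a spatial cutoff and let its radius tend to infinity. By Chebyshev's inequality, the product of the balls of radii $2\sigma_x$ and $2\sigma_v$ centered at the means carries mass at least $1/2$. By H\"older's inequality in $x$, this mass is at most $C_dM\sigma_v^d\sigma_x^{d(1-1/p)}$. This proves \eqref{eq:unc}.
\end{proof}

The same identity determines the smooth equilibria on a torus. For such an equilibrium the dissipation vanishes, so $g=g(v)$. Then $g\,v\cdot\nabla_x\rho=0$, so $\rho$ is constant.

\section{Global well-posedness}\label{sec:global}

From now on $d=1$, so that $p=4$. We set
\[
u=\int_Ivg\dd v,\qquad c=v-u,\qquad\theta=\int_Ic^2g\dd v .
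\]

\subsection{Preliminaries}

\subsubsection{The mass coordinate}

Integrating \eqref{eq:BD} in $v$ gives $\partial_t\rho+\partial_x(\rho u)=0$. We take $y=\int_{-\infty}^x\rho\in(0,1)$ as the new space variable. The subscript $t$ will denote the time derivative at fixed $y$, and $h_x$ will stand for $\rho h_y$. We also write $r=\rho_y=\rho_x/\rho$. Equation \eqref{eq:BD} becomes
\begin{equation}\label{eq:lag}
\rho_t=-\rho^2u_y,\qquad g_t+(\rho cg)_y=\LL g:=\rho^{-3}(\rho^3g_y)_y .
\end{equation}
The second equation can be written as
\begin{equation}\label{eq:div}
\rho^3g_t=\Big(\rho^3g_y-\frac14\rho^4cg\Big)_y-\frac34\rho^4(cg)_y .
\end{equation}
For a bounded measurable function $\psi(v)$, the moments $m=\int\psi g\dd v$ and $k=\int\psi cg\dd v$ satisfy
\begin{equation}\label{eq:mom}
m_t+rk+k_x=\LL m .
\end{equation}
For $\psi=v$ we have $m=u$ and $k=\theta$.

Let $s(y)=\sin(\pi y)/\pi$ and write $\rho=se^\varphi$. We regard $y$ as the distance to the north pole on the four-dimensional sphere $\SS^4$ of radius $1/\pi$. Functions of $y$ alone are called zonal. On them the Laplace--Beltrami operator is $\Delta=s^{-3}\partial_ys^3\partial_y$. The vector field $X=s\partial_y$ and the function $s'=\cos\pi y$ are smooth on $\SS^4$. System \eqref{eq:lag} reads
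\begin{equation}\label{eq:sph}
\begin{aligned}
\varphi_t&=-e^\varphi Xu,\\
g_t-\Delta g&=3\nabla\varphi\cdot\nabla g-e^\varphi X(cg)-rcg,\qquad r=e^\varphi(s'+X\varphi).
\end{aligned}
\end{equation}
Its coefficients are no longer singular.

\begin{lemma}\label{lem:corr}
For a given regular datum, regular solutions of \eqref{eq:BD} correspond one-to-one to smooth zonal solutions $(\varphi,g)$ of \eqref{eq:sph} with $g\ge0$ and $\int g\dd v=1$.
\end{lemma}

\begin{proof}
Smooth zonal functions are the smooth functions of $y\in[0,1]$ that remain smooth after even reflection at both ends. We treat the end $y=0$, the other being symmetric. Put $z=e^{x/L}$. A smooth even function of $z$ is a smooth function of $z^2$ \cite{Wh}. Hence regularity at $x=-\infty$ means that $f/z$ is smooth and even in $z$, with positive integral in $v$. Since $\dd y=L(\rho/z)\dd z$, the map $z\mapsto y$ is then a smooth odd local diffeomorphism. Therefore $\varphi$ and $g$ are smooth and even in $y$.

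Conversely, given $(\varphi,g)$, put $x(t,y)=x(0,y)+\int_0^tu\dd\tau$. Then $x_y=1/\rho$, and $e^{x/L}$ is a smooth odd function of $y$ with positive derivative at $0$. So $f=\rho g$ is regular, and it solves \eqref{eq:BD}.
\end{proof}

\subsubsection{Three identities}

\begin{lemma}\label{lem:id}
Solutions of \eqref{eq:lag} satisfy
\begin{align}
(\rho r)_t&=-\rho^3u_t-\rho^4\theta_y-\rho^3r\theta,\label{eq:id1}\\
(\varphi_y+\rho u)_t&=2ru_y-\rho\,(r\theta+\theta_x+uu_x).\label{eq:id2}
\end{align}
Moreover, for $y_0\in\{0,1\}$ and any $C^1$ function $U(t)$, with $\tilde u=u-U$,
\begin{equation}\label{eq:id3}
\Big(\rho^2+2\int_{y_0}^y\rho^3\tilde u\Big)_t=-\frac12\rho^4\theta-2\int_{y_0}^y\rho^3\Big(3\rho\tilde uu_y+\frac34\rho\theta_y+U'\Big).
\end{equation}
\end{lemma}

\begin{proof}
Let $w=\rho^3u_y$. By \eqref{eq:lag} and \eqref{eq:mom},
\[
w=-(\rho^2/2)_t,\qquad w_y=\rho^3(u_t+r\theta+\rho\theta_y)=\rho^3u_t+\tfrac14(\rho^4\theta)_y+\tfrac34\rho^4\theta_y .
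\]
Differentiating the first relation in $y$ gives \eqref{eq:id1}. Differentiating $\varphi_t=-w/\rho^2$ gives \eqref{eq:id2}. For \eqref{eq:id3}, integrate $w_y$ from $y_0$, where $w$ and $\rho$ vanish, and use $\rho^3u_t=(\rho^3\tilde u)_t+3\rho^4\tilde uu_y+\rho^3U'$.
\end{proof}

\subsection{Local existence and continuation}

We use the following classical facts about the heat equation on a compact manifold; see \cite{LSU} for the local estimates from which they follow. First, if $h_t-\Delta h=N$ on $[0,T]$ with $T\le1$ and $0<\alpha<1$, then
\[
\|h\|_{C^{1+\alpha/2,2+\alpha}}\le C\big(\|h(0)\|_{C^{2+\alpha}}+\|N\|_{C^{\alpha/2,\alpha}}\big).
\]
Second, for $t\le1$ and $\beta\ge0$,
\[
\|\nabla e^{t\Delta}h\|_\infty\le Ct^{-1/2}\|h\|_\infty,\qquad\|e^{t\Delta}h\|_{C^{\beta+3/2}}\le C_\beta t^{-7/8}\|h\|_{C^\beta},
\]
and $e^{t\Delta}$ is uniformly bounded on each $C^\beta$.

\begin{proposition}\label{prop:local}
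For a regular datum, \eqref{eq:sph} has a unique maximal smooth solution, on an interval $[0,T_*)$. It satisfies $g\ge0$ and $\int g\dd v=1$, and $g>0$ if $g_0>0$. If $T_*<\infty$, then $\|\varphi\|_{C^1}+\sup_v\|g\|_{C^1}$ is unbounded on $[0,T_*)$.
\end{proposition}

\begin{proof}
Consider the continuous maps from $I$ to the zonal functions in $C^{1+\alpha/2,2+\alpha}([0,T]\times\SS^4)$. Take $\hat g$ in a ball of this space, with $\hat g(0)=g_0$. Define $u=\int v\hat g\dd v$, and define $\varphi$ by $e^{-\varphi}=e^{-\varphi_0}+\int_0^tXu$. Let $N(\hat g)$ be the resulting right-hand side of the second equation in \eqref{eq:sph}, and solve $g_t-\Delta g=N(\hat g)$ with $g(0)=g_0$.

The expression $N(\hat g)$ involves only $\hat g$, $\nabla\hat g$, and time integrals of $\nabla\hat g$ and $\nabla^2\hat g$. It is therefore Lipschitz with values in $C^{\alpha/2,\alpha}$, with a constant bounded by a positive power of $T$. So $\hat g\mapsto g$ is a contraction of a suitable ball, for a time $T$ depending only on $V$, $\|\varphi_0\|_{C^{1+\alpha}}$ and $\sup_v\|g_0\|_{C^{2+\alpha}}$. This gives local existence and uniqueness.

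For each $v$, the function $g$ solves a linear parabolic equation, so the sign assertions follow from the maximum principle. The function $n=\int g\dd v-1$ solves $n_t-(\rho un)_y=\LL n$ with $n(0)=0$, so it vanishes.

It remains to show that $C^1$ bounds on a finite time interval imply bounds in every $C^\beta$. Identity \eqref{eq:id2} holds for the solutions just constructed. On $\SS^4$ it reads
\begin{equation}\label{eq:id2s}
(\nabla\varphi+e^\varphi uX)_t=2r\nabla u-e^\varphi\big(r\theta+e^\varphi X\theta+e^\varphi uXu\big)X ,
\end{equation}
and $r$ is affine in $\nabla\varphi$. Suppose that $\varphi$ and $g$ are bounded in $C^{1+\beta}$, uniformly in $t$ and $v$. Then $N$ is bounded in $C^\beta$, and Duhamel's formula bounds $g$ in $C^{\beta+3/2}$. Now \eqref{eq:id2s} is a linear ordinary differential equation for $\nabla\varphi+e^\varphi uX$, with coefficients bounded in $C^{\beta+1/2}$. Hence $\varphi$ is also bounded in $C^{\beta+3/2}$. We iterate, starting from $\beta=0$.

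Time derivatives are then obtained from the equations. Smoothness in $v$ holds because $v$ is a smooth parameter in a linear equation. This proves both the smoothness and the continuation criterion.
\end{proof}

\subsection{A priori estimates}

In this subsection $T<\infty$ is fixed and $t<\min(T,T_*)$. The notation $\lesssim$ hides constants that depend only on the quantities listed in Theorem \ref{th:global}. We introduce $P=\rho_{xx}/\rho=(\rho r)_y$ and
\[
R(t)=\sup|r|,\qquad \Gamma(t)=\sup\|g_x\|_{L^1(I)},\qquad B(t)=\sup|P|,
\]
where the suprema are over $[0,t]\times[0,1]$. We have $P=r^2+\rho r_y$. At a maximum point of $|r|$ in $y$, either $r_y=0$ or $\rho=0$. Therefore
\begin{equation}\label{eq:RB}
R^2\le B .
\end{equation}
In particular $\rho_0\le R(0)\lesssim1$.

\begin{lemma}[Upper bound on the density]\label{lem:upper}
We have $\rho\lesssim1$.
\end{lemma}

\begin{proof}
Theorem \ref{th:H} gives $\iint\rho^3g^4\dd y\dd v=\|f\|_{L^4}^4\lesssim1$. Since $1\lesssim\|g\|_{L^2(I)}\lesssim\|g\|_{L^4(I)}$, this also bounds $\int\rho^3\dd y$ and $\iint\rho^3g^2$. Let $\mathcal D=\iint\rho^3g_y^2\dd y\dd v$. From \eqref{eq:div} and $\rho_t=-\rho^2u_y$,
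\[
\frac12\frac{\rm d}{{\rm d}t}\iint\rho^3g^2+\mathcal D=-\frac12\iint\rho^4cgg_y-\frac34\iint\rho^4u_yg^2 .
\]
Since $|u_y|+|\theta_y|\lesssim\|g_y\|_{L^2(I)}$, the right-hand side is at most
\[
\frac12\mathcal D+C\int\rho^5\|g\|_{L^2(I)}^4\dd y\le\frac12\mathcal D+C\|\rho\|_\infty^2 .
\]
Hence $\int_0^t\mathcal D\lesssim1+\int_0^t\|\rho\|_\infty^2$. We now integrate \eqref{eq:id3} in time, with $U=0$, and drop the nonpositive term $-\rho^4\theta/2$:
\[
\|\rho(t)\|_\infty^2\lesssim1+\int_0^t\!\!\int\rho^4(|u_y|+|\theta_y|)\lesssim1+\int_0^t\Big(\mathcal D+\int\rho^5\Big)\lesssim1+\int_0^t\|\rho\|_\infty^2 .
\]
Gronwall's lemma concludes the proof.
\end{proof}

The next bound is linear in $R$ and needs no lower bound on $\rho$. Both features are essential.

\begin{lemma}[Gradient bound]\label{lem:grad}
We have $\Gamma\lesssim1+R$.
\end{lemma}

\begin{proof}
Fix $t$ and a function $\psi$ with $|\psi|\le1$. Then $|m|\le1$, $|m_x|\le\Gamma$, $|k|\lesssim1$ and $|k_x|\lesssim\Gamma$. We return to the variable $x$, and write $\partial_\tau$ for the time derivative at fixed $x$. Equation \eqref{eq:mom} reads
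\[
\rho^2\partial_\tau m-m_{xx}=2rm_x-\rho^2(um_x+rk+k_x).
\]
On $[0,t]$, the right-hand side is strictly smaller in absolute value than $M=C(1+R(t))(1+\Gamma(t))$. Let
\[
\Lambda=2\max(\Gamma(0),\sqrt M),\qquad h(z)=\Lambda z-Mz^2/2\quad\text{for }0\le z\le\Lambda/M .
\]
Then $h(z)\ge\Gamma(0)z$ and $h(\Lambda/M)\ge2$. Consider
\[
\Psi=m(\tau,x)-m(\tau,x')-h(x-x'),\qquad 0\le x-x'\le\Lambda/M,\quad0\le\tau\le t .
\]
This function is nonpositive at $\tau=0$ and on both sides of the strip. Its upper limit at infinity is nonpositive, because $m$ has limits at $x=\pm\infty$ uniformly in time.

If $\sup\Psi>0$, the supremum is therefore attained inside the strip at a positive time. At that point $m_{xx}(x)\le-M$ and $m_{xx}(x')\ge M$. The equation gives $\partial_\tau m(x)<0<\partial_\tau m(x')$, which contradicts $\partial_\tau\Psi\ge0$. So $\Psi\le0$, and $m_x\le\Lambda$. Taking the supremum over $\psi$ gives $\Gamma\lesssim\big((1+R)(1+\Gamma)\big)^{1/2}$, which is the claim.
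\end{proof}

\begin{lemma}[Second derivative of the density]\label{lem:second}
We have $B\lesssim1$.
\end{lemma}

\begin{proof}
Let $\mathcal O$ denote any term bounded by $C(1+R^2+\Gamma^2)$. Differentiating \eqref{eq:id1} in $y$ gives
\[
-P_t=\rho^3u_{yt}+3\rho^2ru_t+(\rho^4\theta_y)_y+(\rho^3r\theta)_y .
\]
We show that the first three terms are time derivatives up to $\mathcal O$. For the first,
\[
\rho^3u_{yt}=(\rho^2u_x)_t+3\rho^2u_x^2=(\rho^2u_x)_t+\mathcal O .
\]
For the second, \eqref{eq:id1} and $\rho_t=-\rho u_x$ give
\[
(\rho^2r)_t=-\rho^4u_t-\rho^2ru_x-\rho^4\theta_x-\rho^4r\theta=-\rho^4u_t+\mathcal O .
\]
Therefore
\[
\rho^2ru_t=(\rho^2ru)_t+\rho^4uu_t+\mathcal O=\big(\rho^2ru+\tfrac12\rho^4u^2\big)_t+\mathcal O .
\]
For the third, write $\theta=\int v^2g\dd v-u^2$ and apply \eqref{eq:mom} with $\psi=v^2$ and $\psi=v$. This gives $(\rho^3\theta_y)_y=\rho^3\theta_t-2\rho u_x^2+\mathcal O$, and so
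\[
(\rho^4\theta_y)_y=\rho(\rho^3\theta_y)_y+\rho^2r\theta_x=(\rho^4\theta)_t+\mathcal O .
\]
The last term is $(\rho^3r\theta)_y=\rho^2\theta P+2\rho^2r^2\theta+\rho^2r\theta_x$. Collecting these relations, we obtain
\[
\Big(P+\rho^2u_x+3\rho^2ru+\frac32\rho^4u^2+\rho^4\theta\Big)_t=-\rho^2\theta P+\mathcal O .
\]
By \eqref{eq:RB} and Lemma \ref{lem:grad}, $R+\Gamma\lesssim1+\sqrt B$. Hence
\[
B(t)\lesssim1+\sqrt{B(t)}+\int_0^t(1+B)\dd\tau ,
\]
and Gronwall's lemma applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:global}]
The three lemmas and \eqref{eq:RB} prove \eqref{eq:apriori} before time $T_*$. Suppose that $T_*<\infty$, and allow constants to depend on the whole datum. Since $\varphi_t=-u_x$, the function $\varphi$ is bounded. The equation for $g$ is
\begin{equation}\label{eq:gnd}
g_t=\LL g-\rho cg_y-(rc-u_x)g ,
\end{equation}
so $g$ is bounded by the maximum principle.

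Let $\Phi(t)$ and $\Upsilon(t)$ be the suprema of $|\nabla\varphi|$ and $|\nabla g|$ up to time $t$. The right-hand side of the second equation in \eqref{eq:sph} is at most $C(1+\Phi)(1+\Upsilon)$ in absolute value. Duhamel's formula on $[\max(0,t-\delta),t]$ gives, for $0<\delta\le1$,
\[
\Upsilon\le C\delta^{-1/2}+C\delta^{1/2}(1+\Phi)(1+\Upsilon).
\]
Taking $\delta^{1/2}$ to be a small multiple of $1/(1+\Phi)$, we get $\Upsilon\le C(1+\Phi)$. On the other hand, \eqref{eq:id2} and \eqref{eq:apriori} give $\Phi(t)\le C+C\int_0^t\Upsilon$. Hence $\Phi$ and $\Upsilon$ are bounded, which contradicts Proposition \ref{prop:local}. So $T_*=\infty$, and Lemma \ref{lem:corr} concludes the proof.
\end{proof}

\section{Large-time behavior}\label{sec:long}

We work under the assumptions of Theorem \ref{th:flock}, with $V\le1$. Until Section \ref{sub:sel}, the constants in $\lesssim$, $\asymp$ and $O(\cdot)$ depend only on $\rho_0$ and $\kappa$.

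\subsection{Preliminaries}

We use the time-dependent averages
\[
Z=\int_0^1\rho^3\dd y,\qquad\av h=\frac1Z\int_0^1h\rho^3\dd y,\qquad\|h\|^2=\av{h^2}.
\]
By \eqref{eq:lag},
\begin{equation}\label{eq:avt}
\frac{\rm d}{{\rm d}t}\av h=\av{h_t}-3\av{\rho u_y(h-\av h)} .
\end{equation}
Let $G(t,v)=\av g$. This is a positive probability density on $I$. Its mean is $U=\av u$, and we call its variance $\Theta$. We set
\[
b=v-U,\qquad\tilde u=u-U,\qquad\gamma=\frac gG-1,\qquad S=\frac12\int_0^t\Theta\dd\tau,\qquad\eps=(1+S)^{-1/2}.
\]
Then $\av\gamma=0$ and $\tilde u=\int bG\gamma\dd v$. Also $\Theta\le V^2$ and $\eps'=-\eps^3\Theta/4$, so that
\begin{equation}\label{eq:epsint}
\int_0^\infty\eps^3\Theta\le4,\qquad\int_0^t\eps\Theta\le\frac4{\eps(t)},\qquad\int_T^\infty\eps^{5/2}\Theta\le8\,\eps(T)^{1/2}.
\end{equation}
The length of the flock will turn out to be $1/\eps$.

The flux in \eqref{eq:div} suggests that $\gamma_y\approx b\rho/4$. We therefore define $\chi$ by $\chi_y=\rho$ and $\av\chi=0$, and we study the remainder
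\[
\zeta=\gamma-\tfrac14b\chi,\qquad\av\zeta=0 .
\]
We measure it by
\[
z(t,v)=\|\zeta_y\|,\qquad\bar z^2=\int z^2G\dd v,\qquad\mathcal E=\int\|\zeta\|^2G\dd v .
\]

Our bootstrap assumption is
\begin{equation}\label{eq:boot}
\frac12\le\rho^2(\rho_0^{-2}+S)\le2,\qquad\sup_v\|\gamma\|\le2\kappa^2 .
\end{equation}
Both conditions hold strictly at $t=0$, where $|\gamma|\le\kappa^2$. The quantities involved are continuous in time.

\begin{lemma}[Weighted inequalities]\label{lem:W}
Under \eqref{eq:boot}, we have $\rho\asymp\min(s,\eps)$ and $Z\asymp\eps^3$. For $h\in C^1([0,1])$,
\begin{equation}\label{eq:W1}
\|h-\av h\|\lesssim\|h_y\|,\qquad\sup_y\rho\,|h-\av h|\lesssim\eps\|h_y\| .
\end{equation}
If $y_0\in\{0,1\}$ is an endpoint nearest to $y$, then
\begin{equation}\label{eq:W2}
\Big|\int_{y_0}^y\rho^3h\Big|\lesssim\eps\,\rho(y)^2\,\|h\| .
\end{equation}
\end{lemma}

\begin{proof}
The first two claims follow from $\rho_0\asymp s$. By symmetry, let $y\le1/2$. The Cauchy--Schwarz inequality gives
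\[
|h(y)-h(\tfrac12)|\le\|h_y\|\Big(Z\int_y^{1/2}\rho^{-3}\Big)^{1/2}\lesssim\|h_y\|\,(1+\eps^3y^{-2})^{1/2}\lesssim\frac\eps{\rho(y)}\|h_y\| .
\]
Since $\av{\eps^2/\rho^2}\lesssim1$ and $\eps/\rho\gtrsim1$, this proves \eqref{eq:W1}. Next, $y\lesssim\rho(y)/\eps$. Hence $Z\int_0^y\rho^3\lesssim\eps^3y\rho(y)^3\lesssim\eps^2\rho(y)^4$, which proves \eqref{eq:W2}.
\end{proof}

\subsection{Estimates uniform in time}

\begin{proposition}\label{prop:unif}
If $V_0$ is small enough, then \eqref{eq:boot} holds for all times, and
\begin{gather}
\frac{\mathcal E(t)}{\eps(t)}+\int_0^t\frac{\bar z^2}\eps\lesssim1,\qquad\int_0^t\frac{z^2}\eps\lesssim1+\int_0^t\eps^3b^2,\label{eq:en}\\
|\rho^{-2}-\rho_0^{-2}-S|\lesssim V(\rho_0^{-2}+\eps^{-1}).\label{eq:shape}
\end{gather}
\end{proposition}

\begin{proof}
We work on an interval $[0,T]$ on which \eqref{eq:boot} holds. Put
\[
\eta=\eps V,\qquad a=z+\eps|b|,\qquad q=\bar z+\eps\sqrt\Theta .
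\]
Then $\int a^2G\dd v\le q^2$. By Lemma \ref{lem:W} and \eqref{eq:boot},
\begin{equation}\label{eq:basic}
\|\gamma_y\|\lesssim a,\quad\|u_y\|\lesssim\sqrt\Theta\,q\le Vq,\quad\|\chi\|\lesssim\eps,\quad\|\gamma\|+\|\zeta\|\lesssim1,\quad\|\zeta\|\lesssim z .
\end{equation}
For a test function $\psi(y)$, equation \eqref{eq:div} gives
\begin{equation}\label{eq:weak}
\av{g_t\psi}=-\av{(g_y-\tfrac14\rho cg)\psi_y}-\tfrac34\av{\rho(cg)_y\psi}.
\end{equation}

\emph{Step 1: the growth rate $\lambda=G_t/G$.} We take $\psi=1$, and use \eqref{eq:avt} and $cg=G(b-\tilde u)(1+\gamma)$:
\begin{equation}\label{eq:lambda}
\lambda=-\tfrac34b\av{\rho\gamma_y}+\tfrac34\av{\rho u_y}+\tfrac34\av{\rho(\tilde u\gamma)_y}-3\av{\rho u_y\gamma}.
\end{equation}
By \eqref{eq:W1}, the last two terms are $O(\eps\|u_y\|\,\|\gamma_y\|)=O(\eta qa)$. Therefore
\begin{equation}\label{eq:lamb}
|\lambda|\lesssim\eta(a+q+qa),\qquad|U'|=\Big|\int b\lambda G\dd v\Big|\lesssim\eta\sqrt\Theta\,(q+q^2).
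\end{equation}
Since $a\|\zeta\|=z\|\zeta\|+\eps|b|\,\|\zeta\|\lesssim z$, we deduce that
\begin{equation}\label{eq:lamz}
|\lambda|\,\|\zeta\|\lesssim\eta(a+q)z .
\end{equation}

\emph{Step 2: energy estimate.} We take $\psi=\zeta$ in \eqref{eq:weak}. We use $g_t=G(\gamma_t+\lambda(1+\gamma))$, together with
\[
\gamma_y-\tfrac14\rho c(1+\gamma)=\zeta_y+\tfrac14\rho(\tilde u-c\gamma),\qquad\zeta_t=\gamma_t+\tfrac14U'\chi-\tfrac14b\chi_t .
\]
With \eqref{eq:avt}, this yields
\begin{align*}
\frac12\frac{\rm d}{{\rm d}t}\|\zeta\|^2+z^2={}&-\lambda\av{\gamma\zeta}-\tfrac14\av{\rho(\tilde u-c\gamma)\zeta_y}-\tfrac34\av{\rho c\gamma_y\zeta}\\
&+\tfrac34\av{\rho u_y(1+\gamma)\zeta}-\tfrac32\av{\rho u_y(\zeta^2-\|\zeta\|^2)}\\
&+\tfrac14U'\av{\chi\zeta}-\tfrac14b\av{\chi_t\zeta}.
\end{align*}
The three terms on the first line are $O(\eta(a+q)z)$, by \eqref{eq:lamz}, \eqref{eq:W1} and $|c|\le2V$. The two terms on the second line are $O(\eta qz)$, because $\sup\rho|\zeta|\lesssim\eps z$. By \eqref{eq:lamb}, the term containing $U'$ is $O(\eta^2(qz+q^2))$. Finally, $\chi_{ty}=-\rho^2u_y$ gives $\|\chi_t-\av{\chi_t}\|\lesssim\eps^2Vq$, so the last term is $O(\eta^2qz)$.

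For small $V$, Young's inequality and \eqref{eq:lamz} give
\begin{equation}\label{eq:E1}
\frac{\rm d}{{\rm d}t}\|\zeta\|^2+|\lambda|\,\|\zeta\|^2+z^2\le C\eta^2(\eps^2b^2+q^2).
\end{equation}
We integrate against $G$ and absorb the multiple of $\bar z^2$ on the right:
\[
\mathcal E'+\tfrac12\bar z^2\le CV^2\eps^4\Theta .
\]
The logarithmic derivative of $1/\eps$ is at most $V^2$, and $\mathcal E\lesssim\bar z^2$. So, for small $V$,
\[
(\mathcal E/\eps)'+\bar z^2/(4\eps)\le CV^2\eps^3\Theta .
\]
With \eqref{eq:epsint}, this proves the first bound in \eqref{eq:en}. It follows that
\begin{equation}\label{eq:qint}
\int_0^t\eps q^2\lesssim1,\qquad\int_0^t\frac{q^2}\eps\lesssim\frac1{\eps(t)} .
\end{equation}
Dividing \eqref{eq:E1} by $\eps$ in the same way gives the second bound in \eqref{eq:en}.

The right-hand side of \eqref{eq:E1} is also at most $CV^2(1+\eps q^2)$, and $z^2\gtrsim\|\zeta\|^2$. Hence $\|\zeta(t)\|^2\le\|\zeta(0)\|^2+CV^2$. This gives $\|\gamma\|\le\kappa^2+CV$, which improves the second condition in \eqref{eq:boot}.

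\emph{Step 3: the density.} Fix $y$, let $y_0$ be a nearest endpoint, and put $\Xi=\rho^2+2\int_{y_0}^y\rho^3\tilde u$. By \eqref{eq:W2}, $\Xi=\rho^2(1+O(\eta))$. From $\theta=\Theta+\int b^2G\gamma\dd v-\tilde u^2$ and \eqref{eq:W1}, we get
\[
\|\theta_y\|\lesssim V\sqrt\Theta\,q,\qquad\rho\,|\theta-\Theta|\lesssim\eps V\sqrt\Theta\,q .
\]
Recall that $\eps\sqrt\Theta\le q$ and $\rho\lesssim\eps$. The preceding bounds, \eqref{eq:basic} and \eqref{eq:lamb} give
\[
\|\rho\tilde uu_y\|+\|\rho\theta_y\|+|U'|\lesssim Vq^2,\qquad|\rho^4\theta-\Xi^2\Theta|\lesssim V\eps q^2\rho^2 .
\]
Therefore \eqref{eq:id3} and \eqref{eq:W2} yield $\Xi_t=-\Xi^2\Theta/2+O(V\eps q^2\,\Xi)$. Equivalently,
\[
(1/\Xi)_t=S'+O\big(V\eps q^2(\rho_0^{-2}+\eps^{-2})\big).
\]
We integrate in time using \eqref{eq:qint}. Since $1/\Xi-\rho^{-2}=O(\eta(\rho_0^{-2}+\eps^{-2}))$, we obtain \eqref{eq:shape}. For small $V$, this improves the first condition in \eqref{eq:boot}. By continuity, \eqref{eq:boot} holds for all times.
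\end{proof}

\subsection{The selection equation}\label{sub:sel}

From now on, constants may depend on the solution. We define
\[
A(t)=\frac3{16}\int_0^t\eps^2\dd\tau,\qquad\beta(t)=\frac1{A(t)}\int_0^tA'U\dd\tau\in(-V,V).
\]

\begin{lemma}\label{lem:sel}
As $t\to\infty$, we have $A\to\infty$ and $\eps\lesssim A^{-2/7}$. Moreover,
\begin{equation}\label{eq:rep}
G(t,v)=\frac1{\mathcal N(t)}\exp\big(-A(v-\beta)^2+W(t,v)\big),
\end{equation}
where $\mathcal N(t)$ is a normalizing factor, $W(0,\cdot)=\log G(0,\cdot)$ and, for $0\le T\le t$,
\begin{equation}\label{eq:Werr}
|W(t,v)-W(T,v)|\lesssim\eps(T)^{1/2}\Big(1+\int_0^t\eps^3b^2\Big)+\int_T^t\eps^{5/2}b^2 .
\end{equation}
\end{lemma}

\begin{proof}
Since $S\le V^2t$, we have $A\to\infty$. Jensen's inequality and Theorem \ref{th:H} give $ZG^4\le\int\rho^3g^4\dd y\lesssim1$. So $G\lesssim\eps^{-3/4}$, and hence $\Theta\gtrsim\eps^{3/2}$. This means $S'\gtrsim(1+S)^{-3/4}$. Therefore $\eps\lesssim t^{-2/7}\le A^{-2/7}$.

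By \eqref{eq:shape},
\begin{equation}\label{eq:flat}
\eps^2\rho^{-2}=1+O(\eps+\eps^2/s^2).
\end{equation}
Thus $|\rho^2-\eps^2|\lesssim\eps^3+\eps^2\min(1,\eps^2/s^2)$. Since $\rho^3/Z\lesssim1$, it follows that $\av{\rho^2}=\eps^2+O(\eps^3)$.

We insert $\gamma_y=b\rho/4+\zeta_y$ and $u_y=\Theta\rho/4+\int bG\zeta_y\dd v$ into the first two terms of \eqref{eq:lambda}. We obtain $\lambda=-A'(b^2-\Theta)+\mathcal R$, where
\begin{align*}
|\mathcal R|&\lesssim\eps^3(b^2+\Theta)+\eps|b|z+\eps\sqrt\Theta\,\bar z+\eps qa\\
&\lesssim\eps^{5/2}(b^2+\Theta)+\eps^{-1/2}(z^2+\bar z^2).
\end{align*}
The difference $\int_0^tA'b^2-A(v-\beta)^2$ does not depend on $v$. So \eqref{eq:rep} holds with $W=\log G(0,\cdot)+\int_0^t\mathcal R$. Estimate \eqref{eq:Werr} follows from \eqref{eq:en}, \eqref{eq:epsint} and the monotonicity of $\eps$.
\end{proof}

The exact power laws require a quantitative form of regularity in $v$. It is provided by the following lemma.

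\begin{lemma}\label{lem:convex}
We have $\partial_v^2\log G\ge-C(1+A)$.
\end{lemma}

\begin{proof}
Let $h=\partial_v\log g$ and $k=\partial_vh$. Divide \eqref{eq:gnd} by $g$ and differentiate twice in $v$:
\[
k_t-\LL k-(2g_y/g-\rho c)k_y=2h_y^2-2\rho h_y\ge-\rho^2/2 .
\]
The operator on the left has smooth coefficients on $\SS^4$, and $\rho^2\lesssim A'$. The maximum principle gives $k\ge-C(1+A)$. Thus $g\,e^{C(1+A)v^2/2}$ is log-convex in $v$. By H\"older's inequality, so is its average in $y$.
\end{proof}

\begin{proposition}\label{prop:gauss}
There is $u_\infty\in(-V,V)$ such that $\beta-u_\infty=o(A^{-1/2})$. With $\omega=\sqrt A\,(v-\beta)$, we have, for large $t$ and all $v\in I$,
\begin{equation}\label{eq:gauss}
|W(t,v)-W(t,\beta)|\lesssim A^{-1/28}(1+\omega^2).
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: concentration.} Put
\[
J(t)=\int_0^t\eps(\tau)^{5/2}\big(\beta(t)-U(\tau)\big)^2\dd\tau .
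\]
We have $\int_0^t\eps^{5/2}=o(A)$. By \eqref{eq:Werr} with $T=0$, there is therefore $t_0$, with $A(t_0)\ge1$, such that for $t\ge t_0$,
\begin{equation}\label{eq:Wb}
|W|\le C(1+J)+\omega^2/2 .
\end{equation}
Since $\beta\in I$, this gives $\mathcal N\gtrsim A^{-1/2}e^{-C(1+J)}$, and then
\begin{equation}\label{eq:dom}
G\lesssim\sqrt A\;e^{2C(1+J)-\omega^2/2}.
\end{equation}
Splitting the integral at $\omega^2=8C(1+J)$ shows that $\int\omega^2G\dd v\lesssim1+J$. In particular $(U-\beta)^2\lesssim(1+J)/A$.

Let $J^*(t)=\sup_{[t_0,t]}J$. Since $\beta'=(A'/A)(U-\beta)$, we get, for $t_0\le\tau\le t$,
\begin{equation}\label{eq:cauchy}
|\beta(t)-\beta(\tau)|^2+|\beta(t)-U(\tau)|^2\lesssim\frac{1+J^*(t)}{A(\tau)} .
\end{equation}
Hence, for any $T\ge t_0$ and all $t\ge t_0$,
\[
J^*(t)\le4V^2T+C(1+J^*(t))\int_T^\infty\eps^{1/2}\frac{A'}A\dd\tau .
\]
By Lemma \ref{lem:sel}, the last integral is $O(A(T)^{-1/7})$. Taking $T$ large, we conclude that $J$ is bounded.

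By \eqref{eq:cauchy}, $\beta$ converges to some $u_\infty\in I$, and $|\beta-u_\infty|\lesssim A^{-1/2}$. Also $b(\tau)^2\lesssim(v-\beta(t))^2+1/A(\tau)$ for $t_0\le\tau\le t$. Inserting this into \eqref{eq:Werr} gives
\begin{equation}\label{eq:tail}
|W(t,v)-W(T,v)|\lesssim A(T)^{-1/7}(1+\omega^2),\qquad t_0\le T\le t,
\end{equation}
where $\omega$ is evaluated at time $t$.

\emph{Step 2: $u_\infty$ is an interior point.} For fixed $T$, the function $W(T,\cdot)$ is uniformly continuous. So \eqref{eq:tail} implies that $W(t,v)-W(t,\beta)\to0$, uniformly for bounded $\omega$. Together with \eqref{eq:dom}, this shows that $\sqrt A\,(U-\beta)$ differs by $o(1)$ from the mean of the probability density proportional to $e^{-\omega^2}$ on
\[
\big[-\sqrt A\,(V+\beta),\ \sqrt A\,(V-\beta)\big].
\]
Suppose that $u_\infty=V$. Then the left endpoint tends to $-\infty$, while the right endpoint stays bounded. The mean is thus bounded above by a negative constant, and $\beta'<0$ for large $t$. This is impossible, because $\beta<V$ and $\beta\to V$. The case $u_\infty=-V$ is symmetric.

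\emph{Step 3: the rate.} Let $T\ge t_0$. By \eqref{eq:Wb}, $|W(T,\cdot)|\lesssim A(T)$. By Lemma \ref{lem:convex} and \eqref{eq:rep}, $\partial_v^2W(T,\cdot)\ge-CA(T)$. A bounded convex function is Lipschitz away from the endpoints of its interval. Hence
\[
|W(T,v)-W(T,v')|\lesssim A(T)\,|v-v'|
\]
for all $v\in I$ and all $v'$ in a fixed neighborhood of $u_\infty$. We take $v'=\beta(t)$ and choose $T$ so that $A(T)=A(t)^{1/4}$. Combined with \eqref{eq:tail}, this gives \eqref{eq:gauss}.

Finally, \eqref{eq:gauss} implies $U-\beta=O(A^{-1/2-1/28})$. Integrating the equation for $\beta'$ gives the same bound for $\beta-u_\infty$.
\end{proof}

\subsection{Limit profile}

\begin{proof}[Proof of Theorem \ref{th:flock}]
\emph{The exponents.} By \eqref{eq:rep} and Proposition \ref{prop:gauss}, the law of $\sqrt{2A}\,(v-u_\infty)$ under $G$ converges in $L^1$ to the standard Gaussian, together with all its moments. More precisely, $2A\Theta=1+O(A^{-1/28})$. Therefore
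\[
\frac{{\rm d}\log(1+S)}{{\rm d}\log A}=\frac{\eps^2\,\Theta/2}{A'/A}=\frac83A\Theta=\frac43+O(A^{-1/28}).
\]
The error is integrable in $\log A$, so $\eps^{-2}/A^{4/3}$ has a positive limit. Since $A'=3\eps^2/16$, the ratio $A^{7/3}/t$ has a positive limit too. Hence there is $\ell_\infty>0$ such that
\[
\frac1\eps\sim\ell_\infty t^{2/7},\qquad A\sim\frac7{16}\,\ell_\infty^{-2}\,t^{3/7},\qquad\Theta\sim\frac1{2A}\sim\frac87\,\ell_\infty^2\,t^{-3/7}.
\]

\emph{The density.} By \eqref{eq:flat}, $\eps/\rho\to1$ locally uniformly in $y\in(0,1)$, and $\eps/\rho\lesssim1/s$. Thus
\[
\eps\,\big(x(t,y)-\bar x(t)\big)=\int_{1/2}^y\frac\eps\rho\ \longrightarrow\ y-\frac12 ,
\]
and the left-hand side is dominated by $C(1+|\log s|)$. It follows that $\sigma_x\sim1/(\sqrt{12}\,\eps)$. It also follows that $\eps^{-1}\rho(t,\bar x+\xi/\eps)\to1$ locally uniformly for $|\xi|<1/2$. Since this function has mass one, it converges in $L^1(\RR)$ to ${\bf 1}_{\{|\xi|<1/2\}}$.

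\emph{Factorization.} Let $\delta=\eps^{7/4}$. By the Cauchy--Schwarz inequality,
\[
\int_\delta^{1-\delta}|\gamma|\dd y\le\|\gamma\|\Big(Z\int_\delta^{1-\delta}\rho^{-3}\Big)^{1/2}\lesssim\eps^{-1/4}\|\gamma\| .
\]
By \eqref{eq:en}, $\int\|\gamma\|^2G\dd v\lesssim\mathcal E+\eps^2\Theta\lesssim\eps$. The weight $\Pi=1+A(v-u_\infty)^2$ satisfies $\Pi\lesssim A\asymp\eps^{-3/2}$ and $\int\Pi^2G\dd v\lesssim1$. On the remaining set of values of $y$, which has measure $2\delta$, we use $\int|g-G|\dd v\le2$. Altogether,
\[
\iint\Pi\,|f-\rho G|\dd x\dd v=\int_0^1\!\!\int\Pi\,|g-G|\dd v\dd y\lesssim\eps^{1/4}+A\delta\lesssim\eps^{1/4}\longrightarrow0 .
\]
Together with the limits of $\rho$ and $G$ and the continuity of dilations in $L^1$, this proves \eqref{eq:profile} and $\sigma_v^2\sim\Theta$.
\end{proof}

\section{Conclusion}\label{sec:concl}

The nearest-neighbor equation of Blanchet and Degond has a subcritical Lyapunov functional in every dimension, despite its anti-diffusion. On the line, regular data of any size produce neither vacuum nor concentration in finite time. Positive dilute data flock through a selection of velocities, and converge to a single profile with length of order $t^{2/7}$ and velocity variance of order $t^{-3/7}$.

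These results concern the kinetic equation itself, and say nothing about its derivation from particles. Several other questions are not settled here. We do not know whether diluteness is needed in Theorem \ref{th:flock}; we expect that a dense group may split into subgroups with different limit velocities. The bound \eqref{eq:apriori} makes sense for algebraic tails, but our construction of solutions uses exponential ones. For $d\ge2$, global regularity for large data is open. If a dilute flock still spreads according to $(\sigma_x^2)'\asymp\sigma_v^2$ and saturates \eqref{eq:unc}, then
\[
\sigma_x\asymp t^{\frac{d+1}{3d+4}},\qquad\sigma_v^2\asymp t^{-\frac{d+2}{3d+4}} .
\]
Theorem \ref{th:flock} proves this for $d=1$, and we conjecture it in all dimensions.

\end{document}
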